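\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ray}{\mathfrak C_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\orb}{orb}

\begin{document}

\title[Isotopy on tent map inverse limits]{Isotopy on tent map inverse limits:
a counterexample and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B45, 37E05, 54F15}
\keywords{isotopy, tent map, inverse limit space}

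\begin{abstract}
A theorem of Bruin and \v{S}timac states that, for every slope $s\in(\sqrt2,2]$,
all self-homeomorphisms of the tent map inverse limit $K_s$ are isotopic to
powers of the shift. We show that this is false for a residual set of slopes.
It is true whenever the critical orbit is not dense in the core, and for these
slopes we give a short proof that is independent of the solution of Ingram's
Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The self-homeomorphisms of unimodal inverse limit spaces have been studied
alongside the classification of the spaces themselves. Consider the tent map
$T_s(x)=\min\{sx,s(1-x)\}$ with $s\in(\sqrt2,2]$, and put $c=\frac12$ and
$c_n=T_s^n(c)$. The continuum $K_s=\varprojlim([0,c_1],T_s)$ is the union of its
\emph{core} $\varprojlim([c_2,c_1],T_s)$ and a dense ray $\ray$, and it carries
the shift homeomorphism $\sigma$. Ingram's Conjecture, that $K_s$ determines
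$s$, is the main theorem of Barge, Bruin and \v{S}timac in \cite{BBS}. We are
concerned with its companion statement:
\begin{quote}
$(\mathrm I_s)$\quad Each homeomorphism of $K_s$ onto itself is isotopic to
$\sigma^R$ for some $R\in\Z$.
\end{quote}
Isotopy was treated for periodic $c$ by Block, Jakimovik, Kailhofer and Keesling
\cite{BJKK}, and for non-recurrent $c$ by Block, Keesling, Raines and
\v{S}timac \cite{BKRS}. Building on \cite{BBS}, Bruin and \v{S}timac
\cite[Theorem~1.3]{BS} asserted $(\mathrm I_s)$ for all $s\in(\sqrt2,2]$, and
later applied this to quadratic maps \cite{BSq}.

Our aim was a simpler proof of that theorem. We cannot give one at full
strength, because the theorem is false as stated.

\begin{theorem}\label{thm:false}
For a residual set of $s\in(\sqrt2,2)$ there is a homeomorphism $h:K_s\to K_s$
that is the identity on the core and is not homotopic, hence not isotopic, to
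any power of $\sigma$.
\end{theorem}

For these slopes $\ray$ contains zigzags whose amplitude grows very slowly from
almost zero to a fixed size and then decays again. Sliding such a zigzag along
itself by many teeth moves points only slightly in $K_s$, although they travel
far along $\ray$. This needs a dense critical orbit, and in all other cases we
recover the theorem.

\begin{theorem}\label{thm:true}
If $s\in(\sqrt2,2]$ and $\orb(c)$ is not dense in $[c_2,c_1]$, then
$(\mathrm I_s)$ holds.
\end{theorem}

These slopes form a null set \cite{BM}, but they are the ones regarded in
\cite{BS} as the harder case. They include all slopes for which $c$ is periodic
or non-recurrent, or has a Cantor set as its omega-limit set. We do not decide
$(\mathrm I_s)$ for slopes with a dense critical orbit outside our residual
set. Nor do we prove or contradict the statement \cite[Corollary~1.2]{BS} that,
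for a dense critical orbit, every homeomorphism equals some $\sigma^R$ on the
core.

The proof of Theorem~\ref{thm:true} takes place on the ray. It needs no chains,
folding points, pseudo-isotopy or arc-components of the core, and it quotes no
result from \cite{BBS} or \cite{BS}. We record the passages of $\ray$ through
finitely many gaps of the critical orbit. This gives an infinite word with a
sequence of overlapping palindromes. A homeomorphism gives a second such
sequence in the same word, and the Fine--Wilf theorem forces the two to agree.

Several ideas are borrowed. From \cite{BBS} we take the plan of following the
symmetric arcs around salient points, the observation that nearby centers of
symmetry create periodicity, and the passage from salient points to all turning
points. The isotopy is the linear interpolation used in \cite{BKRS,BS}.
Prescribing the returns of $c$ for a generic slope is in the spirit of Barge,
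Brucks and Diamond \cite{BBD}.

Section~\ref{sec:ray} fixes notation and lists the classical facts we use.
Theorem~\ref{thm:false} is proved in Section~\ref{sec:false} and
Theorem~\ref{thm:true} in Section~\ref{sec:true}. These two sections are
independent.

\section{Inverse limit spaces of tent maps and the ray $\ray$}\label{sec:ray}

Write $T=T_s$, $I=[0,c_1]$ and $C=[c_2,c_1]$. The closed interval with endpoints
$t,t'$, in either order, is $\seg{t,t'}$. Points of $K_s$ are backward orbits
$x=(\dots,x_{-1},x_0)$ in $I$. We put $\pi_k(x)=x_{-k}$,
$\sigma(x)=(\dots,x_0,T(x_0))$ and
$d(x,y)=\sum_{k\ge0}2^{-k}|\pi_kx-\pi_ky|$. Thus
\begin{equation}\label{eq:metric}
d(x,y)\le 2s^q|\pi_qx-\pi_qy|+2^{-q}\qquad(q\ge0).
\end{equation}
An \emph{isotopy} is a continuous map $K_s\times[0,1]\to K_s$ that is a
homeomorphism at each time. We use the following standard facts, valid for
$s\in(\sqrt2,2]$.
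\begin{enumerate}
\item[(F1)] For each $\delta>0$ and all large $n$, we have $T^n(J)\supset C$ for
every interval $J\subset I$ of length at least $\delta$; see \cite{BB}.
\item[(F2)] The slopes for which $c$ is periodic are dense; see \cite{BB}.
\item[(F3)] $T$ has a mixing invariant probability measure $\mu$, equivalent to
Lebesgue measure on $C$; see \cite{Bow,ITN}. Since every nonzero point of $I$
eventually enters $C$, it follows that $\Leb(J\cap T^{-n}U)\to|J|\mu(U)$ for all
intervals $J,U\subset I$.
\item[(F4)] (Fine and Wilf \cite{FW}.) A word with periods $P$ and $Q$ and
length at least $P+Q$ has period $\gcd(P,Q)$.
\end{enumerate}

Since $T(x/s)=x$ for $x\in I$, the formula
\[
f(s^nx)=T^n(x)\qquad(x\in I,\ n\ge0)
\]
defines a piecewise linear map $f:[0,\infty)\to I$ with slopes $\pm1$. Put
\[
f_q(t)=f(t/s^q),\qquad \gamma(t)=(\dots,f_2(t),f_1(t),f_0(t)),\qquad
\ray=\gamma[0,\infty).
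\]
Then $\gamma$ is a continuous injection into $K_s$, and
$\sigma\gamma(t)=\gamma(st)$. The ray $\ray$ is dense, because every
$f_q=\pi_q\gamma$ is onto.

Let $t_n=s^n/2$; the $\gamma(t_n)$ are the salient points of \cite{BS}. For
$n>q$ we have $f_q(s^nx)=T^{n-q}(x)$ on $I$, and therefore
\begin{equation}\label{eq:sym}
f_q(t_n+u)=f_q(t_n-u)\ \text{ for }0\le u\le t_{n+1}-t_n,
\qquad f_q[t_n,t_{n+1}]=C.
\end{equation}
The \emph{turning points} of $f_q$ are its local extrema in $(0,\infty)$. The
first is $t_{q+1}$, and they cut $[0,\infty)$ into \emph{laps} of length at most
$s^q$. At a turning point $t$ we have $f_q(t)=c_k=f_q(t_{q+k})$ for some
$k\ge1$.

\begin{lemma}\label{lem:ray}
(a) If $s<2$, then $\gamma$ is a homeomorphism onto the complement of the core,
and a subcontinuum that meets both $\ray$ and the core contains the core.

(b) Every homeomorphism $h:K_s\to K_s$ maps the core onto itself, and
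$h\circ\gamma=\gamma\circ H$ for an increasing homeomorphism $H$ of
$[0,\infty)$.
\end{lemma}

\begin{proof}
(a) The only preimage in $I$ of a point $y<c_2$ is $y/s$. So for $0<b\le c_2$ we
have $\pi_n^{-1}[0,b)=\gamma[0,s^nb)$, and $\gamma^{-1}=s^n\pi_n$ on this set.
This proves the first claim, and shows that $\gamma[0,t)$ is open with boundary
$\{\gamma(t)\}$. A continuum meeting $\ray$ and the core thus contains
$\gamma(t)$ for all large $t$. Every point of the core is a limit of such
points.

(b) If $s<2$, then by (a) and density, $\ray$ is the set of points with
arbitrarily small connected neighborhoods. Hence $h(\ray)=\ray$. If $s=2$, then
$K_s$ equals its core and is the Knaster continuum. As is well known,
$\gamma(0)$ is then its only endpoint, and the proper subcontinua containing
$\gamma(0)$ are the sets $\gamma[0,t]$. So $h$ permutes these sets.
\end{proof}

\section{Non-isotopic homeomorphisms}\label{sec:false}

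\begin{defi}
A slope $s\in(\sqrt2,2)$ is \emph{flexible} if for all $a,b\in C$ and $\eta>0$
there are $m\in\N$ and $0<\ell<c-c_2$ such that
\begin{equation}\label{eq:flex}
\bigl|T^m(c+\ell t)-\bigl((1-t)a+tb\bigr)\bigr|<\eta\qquad(0\le t\le1).
\end{equation}
\end{defi}

\begin{lemma}\label{lem:generic}
The flexible slopes are residual in $(\sqrt2,2)$.
\end{lemma}

\begin{proof}
Fix rationals $a\ne b$ and $\eta>0$. Let $S$ be the open set of slopes in
$(\sqrt2,2)$ for which $a,b\in(c_2,c_1)$. Let $O\subset S$ be the open set where
\eqref{eq:flex} holds for some $m$ and $\ell$ as above. A slope outside the
countably many sets $S\setminus O$ is flexible. By (F2) it is thus enough to
show that $s_0\in\overline O$ whenever $s_0\in S$ and $c$ is periodic for
$T_{s_0}$.

Let $p\ge2$ be the least period. There are $\delta>0$ and $s_1>s_0$ such that
for $s\in[s_0,s_1]$ we have $s\in S$, $\delta<c-c_2$ and
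\begin{equation}\label{eq:return}
|T_s^p(c+x)-c|=\bigl|\,e(s)+s^p|x|\,\bigr|\qquad(|x|\le\delta).
\end{equation}
Here $e(s)=\pm(T_s^p(c)-c)$ is a polynomial of degree $p$ with $e(s_0)=0$.
Decrease $s_1$ so that $e$ has a constant sign $\iota=\pm1$ on $(s_0,s_1]$.

We first work at the slope $s_0$. By (F1), some $T^j$ maps a point
$\xi\in(c,c+\delta)$ to the fixed point $r\in(c,c_1)$. As $c$ is periodic, the
orbit of $\xi$ avoids $c$, so $T^j$ is affine near $\xi$. The inverse of the
decreasing branch of $T$ is an orientation reversing affine contraction of $C$
into itself that fixes $r$. Apply it to $\seg{a,b}$ a large number of times, of
suitable parity, and pull the result back by $T^j$. We obtain $l\ge1$ and
$\alpha,\beta\in(0,\delta)$, with $\beta-\alpha$ of sign $\iota$, such that
\[
T_{s_0}^l\bigl(c+(1-t)\alpha+t\beta\bigr)=(1-t)a+tb\qquad(0\le t\le1).
\]
Decrease $s_1$ again so that $|T_s^l-T_{s_0}^l|<\eta$ for all $s\in[s_0,s_1]$.

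Define $v_1(s,x)=|e(s)|+\iota s^px$ and $v_{i+1}=s^pv_i+e(s)$, so that
\[
v_i(s,x)=v_i(s,0)+\iota s^{pi}x.
\]
We have $v_i(s_0,0)=0$. For $s\in(s_0,s_1]$ the sequence $v_i(s,0)$ increases to
infinity, because $s^p>2$. Hence $v_k(s,0)=\alpha$ for some $k$ and some
$s\in(s_0,s_1)$, and then $|e(s)|\le\alpha<\delta$. Put
$\ell=|\beta-\alpha|s^{-pk}$ and let $x=\ell t$ with $0\le t\le1$. Then
$v_k(s,x)=(1-t)\alpha+t\beta$ lies in $(0,\delta)$.

The earlier $v_i(s,x)$ also lie in $(0,\delta)$. If $\iota=1$, this is because
they are positive and increasing. If $\iota=-1$, it follows from
$v_i=(v_{i+1}+|e(s)|)/s^p$. So \eqref{eq:return} gives
$|T_s^{pi}(c+x)-c|=v_i(s,x)$ for $1\le i\le k$. Therefore
\[
T_s^{pk+l}(c+\ell t)=T_s^l\bigl(c+(1-t)\alpha+t\beta\bigr),
\]
and $s\in O$. Since $s_1$ can be arbitrarily close to $s_0$, we are done.
\end{proof}

Call a path $Z:[0,L]\to C$ \emph{traced} if for every $\eta>0$ there are $n\ge0$
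and an affine injection $\psi:[0,L]\to C$ with $|T^n\circ\psi-Z|<\eta$.

\begin{lemma}\label{lem:zigzag}
Let $s$ be flexible, $M\in\N$ and $\theta=|C|/M$. There is a traced path with
slopes alternately $\pm1$ whose successive laps have lengths
\[
\theta,\ 2\theta,\ \dots,\ (M-1)\theta,\ M\theta,\ (M-1)\theta,\ \dots,\
2\theta,\ \theta.
\]
\end{lemma}

\begin{proof}
Restrictions and reversals of traced paths are traced. We claim that if $Z$ is
traced, then so is its \emph{double} $\tau\mapsto Z(L-|\tau-L|)$ on $[0,2L]$.
Let $|T^n\psi-Z|<\eta$. Apply \eqref{eq:flex} with $a=\psi(L)$, $b=\psi(0)$ and
error $\eta s^{-n}$, and put $\psi'(\tau)=c+\ell(\tau-L)/L\in C$. As $T^m$ is
symmetric about $c$,
\[
|T^m\psi'(\tau)-\psi(L-|\tau-L|)|<\eta s^{-n}.
\]
So $T^{n+m}\psi'$ is within $2\eta$ of the double, which proves the claim.

By doubling and restricting, we can attach at either end of a traced path a new
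lap that is shorter than the lap at that end. Start with a single lap onto $C$,
which is traced with $n=0$, and attach the other laps one by one.
\end{proof}

Put $\Delta=|C|/2$. Call a compact interval $J\subset[0,\infty)$ \emph{large} if
$\diam\gamma(J)\ge\Delta$.

\begin{proposition}\label{prop:slide}
Let $s$ be flexible and $k\in\N$. Arbitrarily far out in $[0,\infty)$ there is a
compact interval $J$ with an increasing homeomorphism $H:J\to J$ such that
\begin{enumerate}
\item $d(\gamma(Ht),\gamma(t))<1/k$ for all $t\in J$;
\item for some $t\in J$, the interval $\seg{t,Ht}$ contains $k$ large intervals
with disjoint interiors.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $q$ large, with $2^{-q}<1/(2k)$. Then take $M\ge2k+4$ so large that
$\theta=|C|/M$ satisfies
\[
s^q(3k+2)\theta<\min\{1/(4k),\Delta\}.
\]
Let $Z$ be the path of Lemma~\ref{lem:zigzag}, and let
$\tau_0<\dots<\tau_{2M-1}$ be the endpoints of its laps. Consecutive laps differ
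in length by $\theta$, so $|Z(\tau_{i+2})-Z(\tau_i)|=\theta$.

Let $\varphi$ be the homeomorphism of $[\tau_0,\tau_{2M-1}]$ that fixes both
endpoints, sends $\tau_i$ to $\tau_{i+2}$ for $1\le i\le2M-4$, and is affine in
between. On $[\tau_1,\tau_{2M-4}]$ we have $|Z\varphi-Z|\le\theta$. Any other
point lies, together with its image, in the first three or in the last three
laps, and there $Z$ ranges over an interval of length $3\theta$. So
$|Z\varphi-Z|\le3\theta$ everywhere, and
\[
|Z\varphi^k-Z|\le3k\theta,\qquad \varphi^k(\tau_M)=\tau_{M+2k}.
\]

Choose $n$ and $\psi$ with $|T^n\psi-Z|<\theta$. Put $\chi=s^{n+q}\psi$, so that
$f_q\chi=T^n\psi$. Let $J$ be the image of $\chi$, and let
$H=\chi\varphi^k\chi^{-1}$. Then $J\subset[s^qc_2,\infty)$, which is as far out
as we like. Since $|f_qH-f_q|\le(3k+2)\theta$ on $J$, (1) follows from
\eqref{eq:metric}.

For (2) take $t=\chi(\tau_M)$. Then $\seg{t,Ht}$ is the union of the intervals
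$J_i=\chi[\tau_{i-1},\tau_i]$ with $M<i\le M+2k$. Each $f_q(J_i)$ covers $C$
except for a set of measure at most $(2k+2)\theta$. Since $T^q$ maps $C$ onto $C$
and is $s^q$-Lipschitz, $f(J_i)=T^qf_q(J_i)$ has length at least
$|C|-s^q(2k+2)\theta>\Delta$. So each $J_i$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
By Lemma~\ref{lem:generic} it suffices to treat a flexible $s$. For each $k$
choose $J_k\subset(k,\infty)$ and $H_k$ as in Proposition~\ref{prop:slide}, with
the $J_k$ pairwise disjoint. Let $H$ be $H_k$ on $J_k$ and the identity
elsewhere. Define $h=\gamma H\gamma^{-1}$ on $\ray$, and let $h$ be the identity
on the core. If only finitely many $H_k$ are used, this construction gives a
continuous map, by Lemma~\ref{lem:ray}(a). These maps converge uniformly to $h$,
by (1). Thus $h$ is a continuous bijection of $K_s$, and so a homeomorphism.

Suppose there is a homotopy from $\sigma^R$ to $h$. By uniform continuity there
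is $L\in\N$ such that the track of every point is a concatenation of $L$ paths
of diameter less than $\Delta$. By Lemma~\ref{lem:ray}(a), such a path lies in
$\ray$ as soon as it meets $\ray$. So for every $t$, the interval
$\seg{s^Rt,Ht}$ is covered by $L$ intervals that are not large. It follows that
\emph{$\seg{s^Rt,Ht}$ never contains $L+1$ large intervals with disjoint
interiors}. Indeed, two of their left endpoints would lie in the same covering
interval, which would then be large.

For $R=0$ this contradicts (2). For $R\ne0$, take an arbitrarily large $t$ with
$Ht=t$. Then $\seg{s^Rt,t}$ contains $s^n[x/s,x]$ for some $x\in[c,c_1]$, with
$n$ arbitrarily large. Cut this interval into $L+1$ equal parts. By (F1), the
image of each part under $f$ contains $C$. So each part is large, which is again
a contradiction.
\end{proof}

\begin{remark}
By (2), there are points $z^k\in\ray$ accumulating at a point $z=h(z)$ of the
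core for which the arcs $[z^k,h(z^k)]$ have diameter at least $\Delta$. So
\cite[Proposition~3.6]{BS} fails for this $h$. Its proof relies on an assertion
taken from the proof of \cite[Proposition~4.2]{BBS}: a $q$-point of $\ray$ and
its image lie in one arc-component of a small link. This amounts to the
conclusion of Corollary~\ref{cor:small} below. That conclusion is all we need to
construct an isotopy, so it is false for this $h$.
\end{remark}

\section{Isotopic homeomorphisms}\label{sec:true}

In this section $\orb(c)$ is not dense in $C$. The closure $\Omega$ of
$\{c_k:k\ge1\}$ is forward invariant, so it is nowhere dense by (F1). We fix a
homeomorphism $h$ of $K_s$, with $H$ as in Lemma~\ref{lem:ray}. For a finite set
$A\subset(0,c_1)\setminus\Omega$ put
\[
N_A(t)=\#\{\tau\le t:f(\tau)\in A\}.
\]

\begin{lemma}\label{lem:freq}
As $t\to\infty$, $N_A(t)/t$ tends to a finite limit $\kappa_A$, which is
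positive if $A$ meets $C$.
\end{lemma}

\begin{proof}
We may take $A=\{a\}$. Let $U\subset(0,c_1)\setminus\Omega$ be an interval around
$a$. Since $f$ does not turn in $U$, each passage through $U$ takes time $|U|$
and hits $a$ once. So for $x\in I$, the number $N_A(s^nx)$ differs by at most $1$
from $s^n\Leb([0,x]\cap T^{-n}U)/|U|$. By (F3),
$s^{-n}N_A(s^nx)\to x\mu(U)/|U|$. The convergence is uniform in $x$, as the
functions are monotone and the limit is continuous. Now write $t=s^nx$ with
$x\in[c,c_1]$.
\end{proof}

A \emph{marker set} is a nonempty finite set $A\subset C\setminus\Omega$. The
\emph{word} of a piecewise strictly monotone path in $I$ lists its successive
visits to $A$, with the points of $A$ as letters. The next lemma turns the
uniform continuity of $h$ into an exact equality of words.

\begin{lemma}\label{lem:word}
Let $A$ be a marker set and let $q$ be large enough. Put $G(y)=f(H(s^qy))$ for
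$y\in I$, and $A'=G^{-1}(A)$. Then $A'$ is a finite subset of
$(0,c_1)\setminus\Omega$. For every turning point $t$ of $f_q$, the paths
$f\circ H$ and $G\circ f_q$ have the same word on $[0,t]$. In particular,
\begin{equation}\label{eq:count}
N_A(Ht)=N_{A'}(t/s^q).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that the intervals $[a-4\eta,a+4\eta]$, $a\in A$, are disjoint
and miss $\Omega$. They lie in $C$, because $c_1,c_2\in\Omega$. Both $F=f\circ H$
and $G$ are strictly monotone as long as they stay in one of these intervals.
Take $q$ so large that
\begin{equation}\label{eq:uc}
\pi_qx=\pi_qx'\quad\Longrightarrow\quad|\pi_0h(x)-\pi_0h(x')|<\eta .
\end{equation}
Since $F=\pi_0h\gamma$ and $f_q(s^qy)=y$, this gives $|F-G\circ f_q|<\eta$.

We claim that $\dist(F(t_n),A)>3\eta$ for $n>q$. Suppose not, and let $u$
increase from $0$ to $t_{n+1}-t_n$. As long as $F$ stays within $\eta$ of
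$F(t_n)$ on $[t_n-u,t_n+u]$, it is monotone there. Its two end values differ by
less than $\eta$, by \eqref{eq:sym} and \eqref{eq:uc}. So the distance $\eta$ is
never reached, and $|F-F(t_n)|<\eta$ on $[t_n,t_{n+1}]$. As
$f_q[t_n,t_{n+1}]=C$, \eqref{eq:uc} shows that $\pi_0h$ maps the core into an
interval of length $4\eta$. But it maps the core onto $C$. This proves the
claim.

By \eqref{eq:uc} we get $\dist(F(t),A)>2\eta$ whenever $f_q(t)=c_k$ for some
$k\ge1$. Taking $t=s^qc_k$ shows that the finite set $A'$ misses $\Omega$, and
clearly $0\notin A'$. Also, $F$ is more than $2\eta$ away from $A$ at both ends
of each lap of $f_q$.

Within a lap, consider a component $E$ of $\{|F-a|\le\eta\}$, where $a\in A$.
Then $F$ maps $E$ monotonically onto $[a-\eta,a+\eta]$. The path $G\circ f_q$
stays within $2\eta$ of $a$ on $E$, so it is strictly monotone there. It lies on
opposite sides of $a$ at the two ends of $E$. Thus each path hits $a$ exactly
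once in $E$. Outside these components neither path meets $A$.
\end{proof}

\begin{corollary}\label{cor:lambda}
As $t\to\infty$, $H(t)/t$ tends to a limit $\lambda\in(0,\infty)$.
\end{corollary}

\begin{proof}
By \eqref{eq:count} and Lemma~\ref{lem:freq},
$H(t)/t\to s^{-q}\kappa_{A'}/\kappa_A$ along the turning points of $f_q$. These
have bounded gaps and $H$ is monotone, so the limit holds along all $t$. The
limit for $H^{-1}$ is finite as well, so $\lambda>0$.
\end{proof}

Given a marker set $A$, let $w=w_1w_2\cdots$ be the word of $f$, and write
$w(i,j]=w_{i+1}\cdots w_j$. We call $z$ a \emph{center of radius $\rho$} if
$w(z-\rho,z+\rho]$ is a palindrome. Put
\[
x_n=N_A(t_n)\sim\kappa_At_n,\qquad y_n=N_A(Ht_n)\sim\lambda\kappa_At_n .
\]
By \eqref{eq:sym} and Lemma~\ref{lem:word}, for large $n$ these are centers of
radii $x_{n+1}-x_n$ and $y_{n+1}-y_n$, respectively.

Call $A$ \emph{saturated} if it contains some point $a_0$ together with all
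preimages of $a_0$ in $C$. Since $T(\Omega)\subset\Omega$, every marker set is
contained in a saturated one.

\begin{lemma}\label{lem:aperiodic}
If $s<2$ and $A$ is saturated, there is $\theta>0$ such that for all large $n$
the least period of $w(x_n,x_{n+1}]$ is at least $\theta s^n$.
\end{lemma}

\begin{proof}
Let $W_n$ be the word of $T^n|_C$. As $T$ maps $[c,c_1]$ homeomorphically onto
$C$, the reversal of $W_n$ equals $w(x_{n+1},x_{n+2}]$ and is a subword of
$W_{n+1}$. Suppose that the least period $P$ of $W_n$ is $o(s^n)$ along a
subsequence. Extend $W_n$ to a two-sided sequence $u$ of least period $P$. Let
$\nu_a>0$ be the number of occurrences of $a\in A$ in one period. For $k\le n$,
the word $W_k$ or its reversal occurs in $u$.

Let $J=[c,z]$, where $z\in(c,c_1)$ and $T(z)=c$, and let $V_k$ be the word of
$T^k|_J$. For $k\ge2$, the map $T^k$ is symmetric on fixed neighborhoods of $c$
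and of $z$ in $C$, and its values at $c$ and $z$ are not in $A$. So
Lemma~\ref{lem:freq} gives a constant $B>1$, independent of $n$, such that
whenever $BP\le s^k\le s^n$,
\begin{itemize}
\item both ends of $V_k$ are centers of radius $P$ in $W_k$;
\item $\frac12\kappa_A|J|s^k\le|V_k|\le2\kappa_A|J|s^k$.
\end{itemize}
A $P$-periodic sequence with a center of radius $P$ is symmetric about that
center. Hence $u$ consists of copies of $V_k$ alternating with copies of its
reversal. So $m_k=2|V_k|/P$ is an integer, and each letter $a$ occurs
$m_k\nu_a/2$ times in $V_k$.

The occurrences of $a_0$ in $V_{k+1}$ correspond to the occurrences of its
preimages in $V_k$. Therefore
\[
\frac{m_{k+1}}{m_k}=\beta:=\frac1{\nu_{a_0}}\sum_{a\in A,\ T(a)=a_0}\nu_a
\qquad(k_0\le k<n),
\]
where $k_0$ is least with $s^{k_0}\ge BP$. Along our subsequence
$j=n-k_0\to\infty$, while $m_{k_0}\le4\kappa_A|J|sB$. Since $m_{k_0}\beta^j=m_n$
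is an integer, the $j$-th power of the denominator of $\beta$ divides $m_{k_0}$.
So $\beta$ is eventually an integer. But $\beta^j=|V_n|/|V_{k_0}|$ lies between
$s^j/4$ and $4s^j$, so $\beta\to s\in(1,2)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:centers}
If $1\le\lambda<s$ and $A$ is saturated, then $y_n=x_n$ for all large $n$.
\end{proposition}

\begin{proof}
First let $s=2$. Then $N_A(t)=t\,\#A$ for integers $t$, so \eqref{eq:count} gives
$y_n/x_n=2^{-q}\#A'/\#A$ for $n>q$. This constant must be $\lambda$. The same
computation for a one-point marker set gives $\lambda\in\Z[\frac12]$, and
applied to $h^{-1}$ it gives $1/\lambda\in\Z[\frac12]$. So $\lambda$ is a power
of $2$, whence $\lambda=1$.

Now let $s<2$. Composing two reflections yields the following rule.
\begin{quote}
$(*)$ If $z<z'$ are centers of radii $\rho,\rho'$ and $|\rho-\rho'|\le z'-z$,
then $w(z-\rho,z'+\rho']$ contains both palindromes and has period $2(z'-z)$.
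\end{quote}

Suppose $\lambda=1$ and $y_n\ne x_n$. Apply $(*)$ to $x_n$ and $y_n$, using the
smaller of the two radii for both. This radius is asymptotic to $(s-1)x_n$, so it
exceeds $x_n-x_{n-1}$ for large $n$. Then $w(x_{n-1},x_n]$ has period
$2|y_n-x_n|=o(s^n)$. By Lemma~\ref{lem:aperiodic} this happens for only finitely
many $n$.

It remains to exclude $1<\lambda<s$. In that case $x_n<y_n<x_{n+1}$ for large
$n$. List these centers as $z_1<z_2<\cdots$ and put $d_i=z_{i+1}-z_i$, so that
$d_{i+2}\sim sd_i$. Each $z_i$ is the center of a palindrome $U_i$ of radius
$\rho_i=d_i+d_{i+1}$. For large $i$ we have
\[
0<\rho_{i+1}-\rho_i=d_{i+2}-d_i<d_i .
\]
By $(*)$, $U_i$ and $U_{i+1}$ lie in a common word $X_i$ of period $2d_i$.

Thus $U_i$ has periods $2d_{i-1}$ and $2d_i$, and its length exceeds their sum
$2\rho_{i-1}$. Its least period $P_i$ is at most $2d_{i-1}$, so $P_i$ divides
$2d_i$ by (F4). As $U_i$ contains a full period of $X_i$, the whole of $X_i$ has
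period $P_i$. Hence $P_{i+1}\le P_i$, and the $P_i$ are bounded. But $U_i$
contains $w(x_n,x_{n+1}]$ when $z_i=x_n$. This contradicts
Lemma~\ref{lem:aperiodic}.
\end{proof}

\begin{corollary}\label{cor:small}
If $1\le\lambda<s$, then
\[
\sup\{\diam\gamma\seg{t,Ht}:t\text{ is a turning point of }f_q\}\to0
\quad\text{as }q\to\infty.
\]
\end{corollary}

\begin{proof}
Given $\eps>0$, choose a saturated marker set $A$ that meets every subinterval of
$C$ of length $\eps$. Let $q$ be so large that Lemma~\ref{lem:word} applies,
$y_n=x_n$ for all $n>q$, and $H(t_{q+1})\ge t_1$.

The function $D(t)=N_{A'}(t/s^q)-N_A(t)$ vanishes at $t_n$ for $n>q$. Any other
turning point $t$ of $f_q$ lies in some $(t_n,t_{n+1})$ with $n>q$. By
\eqref{eq:sym}, $2t_n-t$ is then an earlier turning point and
$D(t)=-D(2t_n-t)$. By induction, $D$ vanishes at all turning points of $f_q$.

For such $t$, \eqref{eq:count} now gives $N_A(Ht)=N_A(t)$, so $f$ misses $A$
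strictly between $t$ and $Ht$. As $f[t_1,\infty)=C$, the interval $f\seg{t,Ht}$
has length at most $\eps$. Finally, $|T(J)|\ge\frac s2|J|$ for every interval
$J$. So $f_k\seg{t,Ht}$ has length at most $(2/s)^k\eps$, and
$\diam\gamma\seg{t,Ht}\le\eps s/(s-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
Replacing $h$ by $\sigma^{-R}h$ divides $\lambda$ by $s^R$. So we may assume
$1\le\lambda<s$, and we must find an isotopy from the identity to $h$. For
$u\in[0,1]$ put
\[
H_u(t)=(1-u)t+uH(t),\qquad g_u(\gamma(t))=\gamma(H_ut).
\]
Each $g_u$ is a bijection of $\ray$. We show that this family extends to an
isotopy of $K_s$.

Let $E(t)=\seg{t,H^2t}$. Suppose $E(t)$ contains a turning point $\tau$ of $f_q$.
Since $H$ is increasing, $E(t)\subset\seg{H^{-2}\tau,H^2\tau}$. The image of the
latter interval under $\gamma$ is the union of the four sets
$h^j\gamma\seg{\tau,H\tau}$, $-2\le j\le1$. So Corollary~\ref{cor:small} and
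uniform continuity give numbers $\eps_q\to0$ such that, for all $t$ and $q$,
\begin{equation}\label{eq:alt}
f_q\text{ is affine on }E(t)\qquad\text{or}\qquad\diam\gamma(E(t))\le\eps_q .
\end{equation}

\emph{Continuity.} For $q\ge p$ define a continuous function on
$K_s\times[0,1]$ by
\[
\Phi_{p,q}(x,u)=T^{q-p}\bigl((1-u)\pi_q(x)+u\,\pi_qh(x)\bigr).
\]
Let $x=\gamma(t)$. In the first case of \eqref{eq:alt} we have
$\Phi_{p,q}(x,u)=\pi_pg_u(x)$. In the second case both numbers lie in
$f_p(E(t))$, so they differ by at most $2^p\eps_q$. As $\ray$ is dense, the
sequence $(\Phi_{p,q})_q$ is uniformly Cauchy on $K_s\times[0,1]$. Since
$T\Phi_{p+1,q}=\Phi_{p,q}$, the limits are the coordinates of a continuous
extension $(x,u)\mapsto g_u(x)\in K_s$. Clearly $g_0$ is the identity and
$g_1=h$. Each $g_u$ is onto, because its image is compact and contains $\ray$.

\emph{Injectivity.} Fix $u<1$. If $\tau=H_ut$, then $t\in\seg{H^{-1}\tau,\tau}$.
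So every $x\in\ray$ has the form $g_v(h^{-1}g_u(x))$ for some $v\in[0,1]$. By
density and compactness the same holds for every $x\in K_s$.

Suppose that $g_u(x)=g_u(x')$. Then $x=g_v(y)$ and $x'=g_{v'}(y)$ for a single
point $y$. Choose $\tau_i$ with $\gamma(\tau_i)\to y$, and put $a_i=H_v\tau_i$ and
$b_i=H_{v'}\tau_i$. Then $\gamma(a_i)\to x$ and $\gamma(b_i)\to x'$, and the four
points $a_i,b_i,H_ua_i,H_ub_i$ lie in $E(\tau_i)$.

Fix $q$. If $\diam\gamma(E(\tau_i))\le\eps_q$ for infinitely many $i$, then
$d(x,x')\le\eps_q$. Otherwise $f_q$ is affine on $E(\tau_i)$ for large $i$. Since
$H$ is increasing, we then have
\[
(1-u)|f_q(a_i)-f_q(b_i)|\le|f_q(H_ua_i)-f_q(H_ub_i)|.
\]
The right side tends to $|\pi_qg_u(x)-\pi_qg_u(x')|=0$. So $\pi_qx=\pi_qx'$ and
$d(x,x')\le2^{-q}$. As $q$ is arbitrary, $x=x'$. Thus every $g_u$ is a
homeomorphism.
\end{proof}

\end{document}
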